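\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}
\begin{document}

\title[Touchdown, Lift-Off, and Zipping]{Touchdown, Lift-Off, and Zipping in a MEMS Model with Heterogeneous Dielectric Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free boundary model for a clamped plate above a coated electrode is studied for two- and three-dimensional devices. For electrically thin coatings and any aspect ratio, a single touchdown voltage is shown to separate contact-free energy minimizers from touching ones, and its asymptotic value is computed. At this voltage the minimizer is not unique and jumps to a state with a coincidence set of positive measure, and around it the device is bistable. For general coatings, large voltages still enforce contact, but a single threshold need not exist: as the voltage increases, minimizers may touch down and lift off any prescribed number of times. For beams, the coincidence set of every stationary state is determined to leading order at large voltage. Minimizers are unique for generic coatings.
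\end{abstract}

\maketitle

\section{Introduction}

An electrostatic actuator, one of the basic microelectromechanical systems (MEMS), is a capacitor whose upper electrode is an elastic plate. A voltage bends this plate towards the rigid electrode below, and beyond a certain voltage the two are expected to snap together, see \cite{PeB03,LWBible}. If the rigid electrode carries an insulating coating, then contact is an admissible state of the device. Lauren\c{c}ot and Walker \cite{LW20} described this situation by a free boundary transmission problem, and Lauren\c{c}ot, Nik, and Walker \cite{LNW1} showed that, in a reinforced limit, the coating reduces to a Robin boundary condition. For beams they went on to construct energy minimizers of the limiting model, to derive their Euler-Lagrange inequality \cite{LNW2}, and to obtain minimizers as limits of those of the transmission model \cite{LNW3}.

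Much of the difficulty in these papers comes from states in which the plates touch, yet it was left open whether such states ever occur. In \cite[Section~2]{LNW2} it is asked whether minimizers touch the coating, whether they are unique, and whether there are other stationary states; see also \cite[Section~5]{LW20}. The purpose of this paper is to answer these three questions for the reinforced model, for plates as well as for beams.

Let us state the model. The plate at rest is a bounded smooth domain $D\subset\R^n$, $n\in\{1,2\}$, at height $z=0$, and the coated electrode lies at $z=-H<0$. The deflection $u$ belongs to
$$
\cS:=\{u\in H_0^2(D)\,:\,u\ge -H \text{ in } D\}\,.
$$
It determines the free space, the {\it coincidence set}, and the uncovered part of the coating,
\begin{align*}
\Omega(u)&:=\{(x,z)\in D\times\R\,:\,-H<z<u(x)\}\,,\\
\cC(u)&:=\{x\in D\,:\,u(x)=-H\}\,,\qquad \Sigma(u):=(D\setminus\cC(u))\times\{-H\}\,.
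\end{align*}
We say that $u$ {\it touches} if $\cC(u)\ne\emptyset$ and is {\it contact-free} otherwise. The coating is described by a positive function $\sigma\in C^2(\bar D)$, its permittivity divided by its thickness. At voltage $V>0$ the electrostatic potential solves
\begin{subequations}\label{psi}
\begin{align}
\Delta\psi_u&=0 &&\text{in }\ \Omega(u)\,,\\
\psi_u&=V\,\frac{1+\sigma(x)(H+z)}{1+\sigma(x)(H+u(x))} &&\text{on }\ \partial\Omega(u)\setminus\Sigma(u)\,,\label{psi2}\\
-\partial_z\psi_u+\sigma\psi_u&=0 &&\text{on }\ \Sigma(u)\,.
\end{align}
\end{subequations}
These are the boundary values of \cite[Example~2.1]{LNW2}: the elastic plate is held at potential $V$ and the rigid electrode is grounded. With the convention $\psi_u(\cdot,-H)=V$ on $\cC(u)$, the total energy is
$$
E(u):=E_m(u)-\frac12\int_{\Omega(u)}|\nabla\psi_u|^2\,\rd(x,z)-\frac12\int_D\sigma\,|\psi_u(\cdot,-H)|^2\,\rd x\,,
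$$
where
$$
E_m(u):=\frac\beta2\|\Delta u\|_{L_2(D)}^2+\frac\tau2\|\nabla u\|_{L_2(D)}^2\,,\qquad \beta>0\,,\quad\tau\ge0\,.
$$
Unless stated otherwise, a {\it minimizer} is a global minimizer of $E$ on $\cS$.

We first show that contact does occur: at large voltage there is no contact-free stationary state, whatever $D$, $H$, and $\sigma$ (Theorem~\ref{T1}). One then expects a single voltage at which minimizers pass from being contact-free to touching. Our main results are that this is true for thin coatings and false in general.

A coating is electrically thin when the length $1/\sigma$ is small, so we write $\sigma=\sigma_0/\ve$. For every sufficiently small $\ve>0$ there is a {\it touchdown voltage} $V_*$ such that no minimizer touches for $V<V_*$, every minimizer touches for $V>V_*$, and minimizers of both kinds coexist at $V=V_*$ (Theorem~\ref{T2}). On both sides of $V_*$ there are two local minimizers, one of each kind, which is the bistability underlying hysteresis. As $\ve\to0$, the quotient $V_*^2/\ve$ and the coincidence sets converge, and their limits are given by a problem of adhesion (Theorems~\ref{T2} and~\ref{T3}). For instance, if $D=(-L,L)$, $\tau=0$, and $\sigma$ is constant, then
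\begin{equation}\label{explicit}
V_*\sim\frac{32}{3}\,\frac{H}{L^2}\sqrt{\frac\beta\sigma}\qquad\text{as }\ \sigma\to\infty\,,
\end{equation}
and the beam lands at once on what is asymptotically the middle quarter of the electrode.

Without thinness there need not be such a threshold. For every $N$ we construct a device whose minimizers touch down and lift off again at least $N$ times as the voltage {\it increases} (Theorem~\ref{T4}).

Two further results hold for coatings of any thickness. If $D=(-L,L)$ and $V$ is large, then the coincidence set of every stationary state is an interval $[-L+\ell_-,L-\ell_+]$ with
$$
\ell_\pm\sim\frac1V\Big(H+\frac1{\sigma(\pm L)}\Big)\sqrt{\frac{2\beta k_*}{H}}\qquad\text{as }\ V\to\infty\,,
$$
where $k_*$ is a universal constant (Theorem~\ref{T5}). Finally, the non-uniqueness found at $V_*$ is exceptional: at a given voltage the minimizer is unique for generic $\sigma$ (Theorem~\ref{T6}).

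As far as we know, results of this kind were so far available only for models with vanishing aspect ratio, in which the potential is explicit. The closest one is \cite{LW17}, where zipped states and coexisting stationary states are found for a second-order obstacle problem. For a regularized model, bistability and post-touchdown states were described by formal asymptotics and numerically in \cite{LLG14,NL23}, and rigorously for the one-dimensional second-order equation in \cite{IPS19}. For the free boundary problem without coating, stationary states of a clamped beam were excluded in \cite{LW14} for large voltage and small aspect ratio.

In the present model the force is nonlocal and the plate has no maximum principle, so that neither comparison nor phase plane arguments apply. We use instead that lowering the plate always increases the capacitance. A contact-free minimizer therefore carries a purely downward load. We prove that such deflections obey a universal bound and cannot be close to the electrode on a set of substantial measure (Proposition~\ref{P1}). A thin coating rewards precisely this closeness, and so forces exact contact. The universal bound rests on the estimate of Grunau, Robert, and Sweers \cite{GRS11} for the negative part of the biharmonic Green function.

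\begin{remark}
We do not treat the self-stretching term or the more general boundary values allowed in \cite{LNW2}, nor the transmission model of \cite{LW20}. For $n=2$, fixed $\sigma$, and $V\to\infty$, we prove that minimizers touch but do not determine their coincidence sets.
\end{remark}

Section~\ref{S2} collects estimates for the capacitance and for plates under a downward load. The touchdown voltage is studied in Section~\ref{S3} and lift-off in Section~\ref{S4}. Sections~\ref{S5} and~\ref{S6} are devoted to large voltages and to uniqueness.

\section{Notation and Auxiliary Results}\label{S2}

Throughout, we write
$$
v:=u+H\,,\qquad \rho:=\frac1\sigma\,,\qquad \sigma_{min}:=\min_{\bar D}\sigma\,,\qquad \lambda:=\frac{V^2}{2}\,,\qquad A:=\beta\Delta^2-\tau\Delta\,,
$$
and equip $H_0^2(D)$ with
$$
a(u,w):=\int_D\big(\beta\Delta u\,\Delta w+\tau\nabla u\cdot\nabla w\big)\,\rd x\,,\qquad \|u\|^2:=a(u,u)=2E_m(u)\,.
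$$
Since $n\le2$, weak convergence in $H_0^2(D)$ implies uniform convergence. The norm of $L_p(D)$ is $\|\cdot\|_p$. Unless stated otherwise, $c$ denotes positive constants depending only on $D$, $H$, $\beta$, and $\tau$.

\subsection{The Capacitance}

Let $Z:=D\times(-H,\infty)$. For $u\in\cS$, let $X(u)$ be the space of all $\chi\in H^1(Z)$ vanishing a.e. outside $\Omega(u)$ and on $\partial D\times(-H,\infty)$. Each $\chi\in X(u)$ is the limit as $t\searrow0$ of its translates $\chi(x,z+t)$, which vanish near the graph of $u$. Thus $X(u)$ is the space $H_B^1(\Omega(u))$ of \cite{LNW1}, with functions extended by zero. Put
$$
\bar\phi_u(x,z):=\frac{(u(x)-z)_+}{\rho(x)+v(x)}\,,\qquad J[\vartheta]:=\int_Z|\nabla\vartheta|^2\,\rd(x,z)+\int_D\sigma\,|1-\vartheta(\cdot,-H)|^2\,\rd x\,.
$$
The variational solution to \eqref{psi} is $\psi_u=V(1-\phi_u)$, where $\phi_u$ is the unique minimizer of $J$ on $\bar\phi_u+X(u)$. In terms of the {\it capacitance} $K(u):=J[\phi_u]$,
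$$
E(u)=E_m(u)-\lambda K(u)\,.
$$
Moreover,
\begin{equation}\label{weak}
\int_Z\nabla\phi_u\cdot\nabla\chi\,\rd(x,z)=\int_D\sigma\,\big((1-\phi_u)\chi\big)(\cdot,-H)\,\rd x\,,\qquad\chi\in X(u)\,.
\end{equation}
Truncation gives $0\le\phi_u\le1$. By \eqref{weak}, $\phi_u$ does not vanish identically on any component of $\Omega(u)$, so that $\phi_u>0$ in $\Omega(u)$.

Parts of the next lemma have counterparts for the model without coating \cite{LW16}. What matters here is that the error in \eqref{two} is linear in $u$ and does not grow for thin coatings.

\begin{lemma}\label{L1}
{\bf (a)} If $u_1\le u_2$ in $\cS$, then $K(u_1)\ge K(u_2)$.

{\bf (b)} If $u_j\rightharpoonup u$ in $H_0^2(D)$ with $u_j\in\cS$ and $\sigma_j\to\sigma>0$ in $C^2(\bar D)$, then the corresponding capacitances converge and $\phi_{u_j}\rightharpoonup\phi_u$ in $H^1(Z)$.

{\bf (c)} For $u\in\cS$,
\begin{equation}\label{two}
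0\le K(u)-\int_D\frac{\rd x}{\rho+v}\le3|D|^{1/2}\|\Delta u\|_2+\int_D\frac{|\nabla\rho|^2}{\rho}\,\rd x\,.
\end{equation}
\end{lemma}

\begin{proof}
{\bf (a)} The set $\bar\phi_u+X(u)$ consists of the functions in $H^1(Z)$ which vanish outside $\Omega(u)$ and have lateral trace $(-z)_+/(\rho+H)$. It therefore increases with $u$.

{\bf (b)} We have $\bar\phi_{u_j}\to\bar\phi_u$ in $H^1(Z)$, and each downward translate of $\phi_u-\bar\phi_u$ lies in $X(u_j)$ for large $j$. Hence $\limsup K(u_j)\le K(u)$, and $(\phi_{u_j})$ is bounded in $H^1(Z)$. Its weak cluster points lie in $\bar\phi_u+X(u)$. The claim follows from weak lower semicontinuity and the uniqueness of $\phi_u$.

{\bf (c)} For a.e. $x\notin\cC(u)$ and with $t:=\phi_u(x,-H)$, the vertical line through $x$ contributes at least $t^2/v+(1-t)^2/\rho\ge1/(\rho+v)$ to $J[\phi_u]$. For a.e. $x\in\cC(u)$ it contributes $1/\rho$. This is the lower bound. Equality holds on each line for $\bar\phi_u$ if horizontal derivatives are disregarded, while
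$$
\nabla_x\bar\phi_u=\frac{(1-\bar\phi_u)\nabla u-\bar\phi_u\nabla\rho}{\rho+v}\quad\text{in }\ \Omega(u)\,.
$$
Therefore,
$$
K(u)\le J[\bar\phi_u]\le\int_D\frac{1+|\nabla u|^2+|\nabla\rho|^2}{\rho+v}\,\rd x\,.
$$
We conclude with an inequality of the type found in \cite{LV95}. For $t:=\min\rho$, an integration by parts and $\|\nabla^2u\|_2=\|\Delta u\|_2$ give
$$
\int_D\frac{|\nabla u|^4}{(t+v)^2}\,\rd x=\int_D\frac{\mathrm{div}(|\nabla u|^2\nabla u)}{t+v}\,\rd x\le3\|\Delta u\|_2\,\Big\|\frac{|\nabla u|^2}{t+v}\Big\|_2\,.
$$
Thus $\||\nabla u|^2/(\rho+v)\|_2\le3\|\Delta u\|_2$, and \eqref{two} follows.
\end{proof}

By Lemma~\ref{L1}, $E$ is coercive and attains its minimum on every non-empty weakly closed subset of $\cS$. Also, if $(\lambda_j,\sigma_j)\to(\lambda,\sigma)$, then corresponding minimizers are bounded in $H_0^2(D)$ and their weak cluster points are minimizers for $(\lambda,\sigma)$.

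\subsection{The Electrostatic Force}

If $u\in\cS$ is locally $C^{1,1/2}$ in $D\setminus\cC(u)$, then, over this set, $\phi_u$ is $C^1$ up to the graph of $u$ and up to $\Sigma(u)$ by elliptic regularity \cite{GT01}. We then put
$$
g(u)(x):=|\nabla\phi_u(x,u(x))|^2\,,\qquad x\in D\setminus\cC(u)\,.
$$
A {\it contact-free stationary state} is a contact-free $u\in\cS\cap C^{1,1/2}_{loc}(D)$ with $Au=-\lambda g(u)$ in $\mathcal D'(D)$. Such a state belongs to the set
$$
\cU:=\{u\in\cS\,:\,Au\le0\text{ in }\mathcal D'(D)\}
$$
of deflections under a downward load, which depends neither on $V$ nor on $\sigma$. For $u\in\cU$, the load $\nu:=-Au$ is a non-negative Radon measure and thus lies in $W^{-1,4/3}_{loc}(D)$. By interior elliptic regularity,
\begin{equation}\label{reg}
u\in W^{3,4/3}_{loc}(D)\subset W^{2,4}_{loc}(D)\subset C^{1,1/2}_{loc}(D)\,,
\end{equation}
with local bounds depending only on $\|u\|_2$ and the local mass of $\nu$.

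\begin{lemma}\label{L2}
If $u\in\cU$ or if $u$ is a local minimizer of $E$ on $\cS$ for the $H^2$-topology, then
\begin{equation}\label{low}
a(u,\xi v)\le0\,,\qquad0\le\xi\in C_c^\infty(D)\,.
\end{equation}
A contact-free local minimizer is a contact-free stationary state.
\end{lemma}

\begin{proof}
For $u\in\cU$, \eqref{low} follows by mollifying $\xi v$. If $u$ is a local minimizer and $t>0$ is small, then $u-t\xi v\in\cS$, and $E_m(u-t\xi v)\ge E_m(u)$ by Lemma~\ref{L1}~(a). This gives \eqref{low}. If $u$ is also contact-free, then the same argument with $u-t\xi$ shows that $u\in\cU$, so that \eqref{reg} holds.

It remains to apply Hadamard's formula \cite[Chapter~5]{HP05}. Let $\varphi\in C_c^\infty(D)$ and $\Theta(x,z):=\varphi(x)\zeta(z)e_z$, where $\zeta$ is smooth, vanishes near $-H$, and equals one near the range of $u$. For small $|t|$, the map $\mathrm{id}+t\Theta$ takes $\Omega(u)$ to $\Omega(u+t\varphi)$, and
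\begin{align*}
\frac{\rd}{\rd t}K(u+t\varphi)\Big|_{t=0}&=\int_{\Omega(u)}\mathrm{div}\big(|\nabla\phi_u|^2\Theta-2(\Theta\cdot\nabla\phi_u)\nabla\phi_u\big)\,\rd(x,z)\\
&=-\int_Dg(u)\varphi\,\rd x\,.
\end{align*}
Hence $Au=-\lambda g(u)$.
\end{proof}

\begin{lemma}\label{L3}
Let $u\in\cS$ be locally $C^{1,1/2}$ in $D\setminus\cC(u)$, and let $B=B_r(x_0)$ be a ball with closure in $D\setminus\cC(u)$ on which $v+|\nabla u|\le N$. Then
$$
\int_Bg(u)\,\rd x\ge c(r,N)\min\{1,\sigma_{min}\}^2\,.
$$
\end{lemma}

\begin{proof}
Let $s(x):=(1-|x-x_0|^2/r^2)_+$ and $q(x,z):=s(x)^3e^{4(z+H)/r}$. Then
$$
r^2e^{-4(z+H)/r}\Delta q=24s-(24+6n)s^2+16s^3\ge0\,.
$$
Green's formula and the boundary conditions for $\phi_u$ yield
\begin{align*}
\int_Bq(\cdot,u)\sqrt{g(u)}\sqrt{1+|\nabla u|^2}\,\rd x&\ge\int_Bs^3\Big(\frac4r\phi_u+\sigma(1-\phi_u)\Big)(\cdot,-H)\,\rd x\\
&\ge\min\Big\{\frac4r,\sigma_{min}\Big\}\int_Bs^3\,\rd x\,,
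\end{align*}
and the claim follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Plates under a Downward Load}

For $0<r\le\mathrm{diam}\,D$, a {\it cut-off at scale $r$} is a function $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $|\nabla^k\eta|\le cr^{-k}$ for $k\le3$. We need a Caccioppoli inequality.

\begin{lemma}\label{L4}
If $u\in\cS$ satisfies \eqref{low} and $\eta$ is a cut-off at scale $r$, then
$$
\|\Delta(\eta^2v)\|_2\le cr^{-2}\|v\|_{L_2(\mathrm{supp}\nabla\eta)}\,.
$$
\end{lemma}

\begin{proof}
Put $\xi:=\eta^2$, $P:=\|\xi\Delta v\|_2$, $T:=r^{-2}\|v\|_{L_2(\mathrm{supp}\nabla\eta)}$, and $R:=2\nabla\xi\cdot\nabla v+v\Delta\xi$. Since $|\nabla\xi|^2\le cr^{-2}\xi$,
$$
\int_D|\nabla\xi|^2|\nabla v|^2\,\rd x=\int_D\Big(\frac{v^2}2\Delta|\nabla\xi|^2-|\nabla\xi|^2v\Delta v\Big)\rd x\le c(T^2+TP)\,,
$$
so that $\|R\|_2^2\le c(T^2+TP)$. Now $\Delta(\xi^2v)=\xi^2\Delta v+2\xi R+2v|\nabla\xi|^2$ and $\nabla v\cdot\nabla(\xi^2v)\ge-v^2|\nabla\xi|^2$. Hence
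$$
0\ge a(u,\xi^2v)\ge\beta P^2-2\beta P\|R\|_2-c(TP+T^2)\,.
$$
Young's inequality gives $P+\|R\|_2\le cT$, and $\Delta(\xi v)=\xi\Delta v+R$.
\end{proof}

Fix $d\in C^\infty(\bar D)$ which is positive in $D$ and equals the distance to $\partial D$ near $\partial D$. The Green function $G$ of $\Delta^2$ with clamped boundary conditions is positive for $n=1$. For $n=2$ it may change sign, but according to \cite{GRS11},
\begin{equation}\label{GRS}
G(x,y)\ge-c\,d(x)^2d(y)^2\,,\qquad x,y\in D\,.
\end{equation}

\begin{proposition}\label{P1}
{\bf (a)} For $u\in\cU$ and $\nu=-Au$, we have $\int_Dd^2\,\rd\nu+\|u\|_2\le c$. In particular, $\cU$ is bounded in the spaces listed in \eqref{reg}.

{\bf (b)} $\displaystyle\lim_{t\to0}\ \sup_{u\in\cU}\big|\{x\in D\,:\,u(x)+H\le t\}\big|=0$.
\end{proposition}

\begin{proof}
{\bf (a)} For small $r$, let $\eta_r$ be a cut-off at scale $r$, given by a fixed non-decreasing function of $d/r$, which vanishes for $d\le r$ and equals one for $d\ge2r$. If $\varphi\in C^2(\bar D)\cap H_0^2(D)$, then $|\varphi|\le c\|\varphi\|_{C^2}d^2$ and $\eta_r\varphi\to\varphi$ in $H^2(D)$. By monotone convergence,
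\begin{equation}\label{m}
m:=\int_Dd^2\,\rd\nu=-a(u,d^2)=-\int_Du\,A(d^2)\,\rd x\le c(1+\|v\|_1)\,,
\end{equation}
and then, by dominated convergence,
\begin{equation}\label{dual}
a(u,\varphi)=-\int_D\varphi\,\rd\nu\,,\qquad\varphi\in C^2(\bar D)\cap H_0^2(D)\,.
\end{equation}
We use the $L_p$-theory for clamped boundary conditions \cite[Theorems~2.20 and~2.22]{GGS10}. For $f\in C_c^\infty(D)$, the solution $\varphi\in H_0^2(D)$ to $A\varphi=f$ satisfies $\|\varphi\|_{C^2}\le c\|\varphi\|_{W^{4,8/7}}\le c\|f\|_{8/7}$. Thus \eqref{dual} gives $\|u\|_8\le cm$. Consequently, the solution $u_1\in H_0^2(D)$ to $\Delta^2u_1=\Delta u$ satisfies $\|u_1\|_{C^{1,3/4}}\le c\|u_1\|_{W^{2,8}}\le cm$, whence $|u_1|\le cm\,d^{7/4}$.

Next, let $0\le f\in C_c^\infty(D)$ and $\varphi:=\int_DG(\cdot,y)f(y)\,\rd y$. By \eqref{dual} and \eqref{GRS},
$$
\int_D(\beta u-\tau u_1)f\,\rd x=a(u,\varphi)\le cm\int_Dd^2f\,\rd x\,.
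$$
Therefore $\beta u-\tau u_1\le cm\,d^2$, and
$$
0\le v\le H+cm\,d^{7/4}\quad\text{in }\ D\,.
$$
We use this bound in the strip $\{d\le2r\}$, whose measure is at most $cr$, and apply Lemma~\ref{L4} to find
$$
\|v\|_1\le\|(1-\eta_r^2)v\|_1+c\|\Delta(\eta_r^2v)\|_2\le c\big(r^{-3/2}+mr^{1/4}\big)\,.
$$
Inserting this in \eqref{m} and fixing $r$ small, we obtain $m\le c$, and then $\|u\|_8\le c$.

{\bf (b)} Otherwise there are $u_j\in\cU$ and $t_j\to0$ with $\inf_j|\{v_j\le t_j\}|>0$. By~(a) we may assume that $v_j\to v$ locally uniformly and weakly in $L_2(D)$, with $v\in W^{2,4}_{loc}(D)$. Then $v\ge0$, the set $\{v=0\}$ has positive measure, and $\beta\Delta v-\tau v$ is superharmonic and vanishes a.e. on $\{v=0\}$. Pick $x_0\in\{v=0\}$ at which the averages of $\beta\Delta v-\tau v$ over $B_r(x_0)$ tend to zero as $r\to0$. By superharmonicity these averages are non-positive for all $r<\mathrm{dist}(x_0,\partial D)$. The mean $\bar v(r)\ge0$ of $v$ over $\partial B_r(x_0)$ thus satisfies
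$$
\beta\bar v'(r)\le\tau\int_0^r\bar v(s)\,\rd s\,,\qquad\bar v(0)=0\,.
$$
By Gronwall's lemma, $v$ vanishes on the largest ball in $D$ centered at $x_0$. The argument can be repeated at any point of this ball, so that $v\equiv0$ as $D$ is connected.

Now take $\varphi:=d^2+kd^3$ with $k>0$. Then $\int_Du_jA\varphi\,\rd x\le0$ by \eqref{dual}, and $u_j\rightharpoonup-H$ in $L_2(D)$. Hence
$$
0\le\int_DA\varphi\,\rd x=\int_DA(d^2)\,\rd x-6k\beta\,\mathcal H^{n-1}(\partial D)\,,
$$
which is false for large $k$.
\end{proof}

\section{The Touchdown Voltage}\label{S3}

\subsection{Pull-In}

We begin with arbitrary coatings.

\begin{theorem}\label{T1}
There is $c_0=c_0(D,H,\beta,\tau)$ such that no contact-free stationary state exists for $V>c_0\max\{1,1/\sigma_{min}\}$. For these voltages every local minimizer of $E$ touches.
\end{theorem}

\begin{proof}
Fix a ball $B$ with closure in $D$. A contact-free stationary state lies in $\cU$, so that $\lambda\int_Bg(u)\,\rd x\le c$ and $v+|\nabla u|\le c$ in $B$ by Proposition~\ref{P1}~(a). Lemma~\ref{L3} then gives $\lambda\min\{1,\sigma_{min}\}^2\le c$. The last assertion follows from Lemma~\ref{L2}.
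\end{proof}

\subsection{Thin Coatings}

Fix a positive $\sigma_0\in C^2(\bar D)$ and let
$$
\sigma=\frac{\sigma_0}\ve\,,\qquad\Lambda:=\frac\lambda\ve=\frac{V^2}{2\ve}\,,\qquad\ve\in(0,1)\,.
$$
Constants may now depend on $\sigma_0$, but not on $\ve$ or $V$. Setting
$$
M(u):=\int_{\cC(u)}\sigma_0\,\rd x\,,\qquad M_\ve(u):=\int_D\frac{\ve\sigma_0}{\ve+\sigma_0v}\,\rd x\,,
$$
we infer from \eqref{two} that
\begin{equation}\label{KM}
M(u)\le\ve K(u)\le M_\ve(u)+c\ve(1+\|u\|)\,,\qquad u\in\cS\,.
\end{equation}
Moreover, $M\le M_\ve\le\|\sigma_0\|_1$ and, by Fatou's lemma,
\begin{equation}\label{usc}
\limsup_{j\to\infty}M_{\ve_j}(u_j)\le M(u)\qquad\text{if }\ \ve_j\to0\ \text{ and }\ u_j\to u\ \text{ uniformly}\,.
\end{equation}
In particular, $M$ is weakly upper semicontinuous on $\cS$. As $E_m$ is bounded away from zero on touching states, the minimum
\begin{equation}\label{Lstar}
\Lambda_*:=\min\Big\{\frac{E_m(u)}{M(u)}\,:\,u\in\cS\,,\ M(u)>0\Big\}
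\end{equation}
is attained and positive.

\begin{theorem}\label{T2}
There are $\ve_0>0$, $V_0>0$, and $\theta\in(0,1)$ such that, for each $\ve\in(0,\ve_0)$, there is $V_*=V_*(\ve)\in(0,V_0)$ with the following properties.
\begin{itemize}
\item[{\bf (a)}] If $V<V_*$, then every minimizer satisfies $u>-H/2$ in $D$. If $V>V_*$, then every minimizer touches. If $V=V_*$, then there are minimizers of both kinds.
\item[{\bf (b)}] $V_*(\ve)^2/(2\ve)\to\Lambda_*$ as $\ve\to0$.
\item[{\bf (c)}] For each $V\in[\theta V_*,V_0]$, the energy $E$ has a contact-free local minimizer and a touching local minimizer.
\end{itemize}
\end{theorem}

In particular, minimizers are not unique at $V_*$, and for $V\in(V_*,V_0]$ there is a stationary state which is not a minimizer.

\begin{proof}
{\it (i) An energy barrier.} Introduce the weakly closed sets
$$
\cS_+:=\{u\in\cS\,:\,\min u\ge-H/2\}\,,\qquad\cS_-:=\{u\in\cS\,:\,\min u\le-H/2\}\,,
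$$
and put $e_0:=\min_{\cS_-}E_m>0$. By Theorem~\ref{T1} there is $\lambda_1$, independent of $\ve$, such that all minimizers touch for $\lambda>\lambda_1$. Since $M_\ve(u)\le c|\{v\le\sqrt\ve\}|+c\sqrt\ve$, Proposition~\ref{P1}~(b) shows that $M_\ve\to0$ uniformly on $\cS_+\cup\cU$. For $\lambda\le\lambda_1$ we also have $c\lambda\|u\|\le\frac12E_m(u)+c^2\lambda_1\ve\Lambda$. Hence \eqref{KM} provides $\omega=\omega(\ve)\to0$ such that
\begin{equation}\label{bar1}
E(u)\ge\tfrac12E_m(u)-\Lambda\omega\,,\qquad u\in\cS_+\cup\cU\,,\quad\lambda\le\lambda_1\,.
\end{equation}
Let $u_*$ be optimal in \eqref{Lstar}, and put $e_*:=E_m(u_*)\ge e_0$ and $\theta_0:=1-e_0/(4e_*)$. By \eqref{KM},
\begin{equation}\label{bar2}
E(u_*)\le e_*(1-\Lambda/\Lambda_*)\,.
\end{equation}
Choose $\ve_0$ so that $\Lambda_*\omega<e_0/4$ for $\ve<\ve_0$. Then $e_*(1-\Lambda/\Lambda_*)+\Lambda\omega$ decreases in $\Lambda$ and is less than $e_0/2$ at $\Lambda=\theta_0\Lambda_*$. Since also $E(0)\le0$, we obtain
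\begin{equation}\label{bar3}
\begin{split}
E(u_*)&<\tfrac12e_0-\Lambda\omega\quad\text{if }\ \Lambda\ge\theta_0\Lambda_*\,,\\
E(0)&<\tfrac12e_0-\Lambda\omega\quad\text{if }\ \Lambda\le\theta_0\Lambda_*\,.
\end{split}
\end{equation}

{\it (ii) The threshold.} A contact-free minimizer lies in $\cU$ and requires $\lambda\le\lambda_1$. By \eqref{bar1} and \eqref{bar3} it satisfies $E_m(u)<e_0$, and thus $u>-H/2$. Therefore,
\begin{equation}\label{dich}
\text{a minimizer $u$ touches if and only if }\ E_m(u)\ge e_0\,.
\end{equation}
Let $u$ and $u'$ be minimizers for $\lambda<\lambda'$. Adding the two minimality inequalities for $E_m/\lambda-K$ and $E_m/\lambda'-K$ gives $E_m(u)\le E_m(u')$. By \eqref{dich}, if $u$ touches, then so does $u'$. Let $\lambda_*=V_*^2/2\le\lambda_1$ be the infimum of all $\lambda$ admitting a touching minimizer. It is positive, because minimizers tend to zero as $\lambda\to0$. Weak limits of minimizers as $\lambda\nearrow\lambda_*$ and as $\lambda\searrow\lambda_*$ are minimizers for $\lambda_*$. The former lie in $\cS_+$ and the latter touch. This proves~(a).

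{\it (iii) Its asymptotic value.} Let $\Lambda_\ve:=\lambda_*/\ve$. Applying \eqref{bar1} to a contact-free minimizer at $V_*$ and using \eqref{bar2} gives $-\Lambda_\ve\omega\le e_*(1-\Lambda_\ve/\Lambda_*)$, so that $\limsup\Lambda_\ve\le\Lambda_*$. Conversely, let $\Lambda_{\ve_j}\to\Lambda$ with $\ve_j\to0$, and let $u_j$ be touching minimizers at $V_*(\ve_j)$. Their energies are non-positive. By \eqref{KM} and \eqref{usc} they are bounded, and a weak cluster point $u$ satisfies $e_0\le E_m(u)\le\Lambda M(u)$. Hence $\Lambda\ge\Lambda_*$, which proves~(b).

{\it (iv) Bistability.} On $\cS_+$ we have $K(u)\le c(1+\|u\|)$ by \eqref{two}. A minimizer of $E$ on $\cS_+$ thus satisfies $E_m(u)\le c\lambda(1+\|u\|)$. So there is $\lambda_0=V_0^2/2\le\lambda_1$, independent of $\ve$, such that $E_m(u)<e_0$ for $\lambda\le\lambda_0$. Then $\min u>-H/2$, and $u$ is a contact-free local minimizer on $\cS$.

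Next, let $\Lambda\ge\theta_0\Lambda_*$ and $\lambda\le\lambda_1$, and let $u$ minimize $E$ on $\cS_-$. Then $E_m(u)\ge e_0$ and $E(u)\le E(u_*)$, so that $u\notin\cS_+\cup\cU$ by \eqref{bar1} and \eqref{bar3}. As $\min u<-H/2$, it is a local minimizer on $\cS$, and as $u\notin\cU$, it touches by Lemma~\ref{L2}. In view of~(b), assertion~(c) and $V_*<V_0$ follow on fixing $\theta\in(\sqrt{\theta_0},1)$ and decreasing $\ve_0$.
\end{proof}

\subsection{The Coincidence Set}

Theorem~\ref{T2} does not yet exclude that contact takes place on a null set. The next lemma, which holds for any $\sigma$, is a non-degeneracy property in the spirit of Alt and Caffarelli \cite{AC81}; see \cite{LN25} for an iterative proof in a local fourth-order problem.

\begin{lemma}\label{L5}
There is $c_1=c_1(D,H,\beta,\tau)>0$ with the following property. Put $\bar\rho:=1/\sigma_{min}$ and $b(t):=t/(\bar\rho(\bar\rho+t))$. Let $u$ be a minimizer, $B_r(x_0)\subset D$, and $m>0$. If
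\begin{equation}\label{nd}
v\le m\ \text{ in }\ B_r(x_0)\qquad\text{and}\qquad m^2\le c_1\lambda r^4\,b(\min\{m,r\})\,,
\end{equation}
then $x_0\in\cC(u)$.
\end{lemma}

\begin{proof}
Let $\gamma:=4^{-4}$. We show that \eqref{nd} implies $v\le\gamma m$ in $B_{r/4}(x_0)$. Since $b$ is increasing and $b(st)\ge sb(t)$ for $s\in(0,1)$, the pair $(\gamma m,r/4)$ then satisfies \eqref{nd} again, and iteration gives $v(x_0)=0$.

By Lemmas~\ref{L2} and~\ref{L4}, the function $y\mapsto v(x_0+ry)/m$ is bounded by $c$ in $H^2(B_{3/4}(0))$, hence in $C^{1/2}(B_{3/4}(0))$. Let $\xi$ be a cut-off at scale $r$ supported in $B_{3r/4}(x_0)$ and equal to one on $B_{r/2}(x_0)$. Then $\tilde u:=u-\xi v\in\cS$ and, by minimality,
\begin{equation}\label{cost}
\lambda\big(K(\tilde u)-K(u)\big)\le E_m(\tilde u)-E_m(u)\le cm^2r^{n-4}\,.
\end{equation}
Assume that $v(x_1)>\gamma m$ for some $x_1\in B_{r/4}(x_0)$. By the H\"older bound there is a constant $\delta\in(0,\gamma/2)$ such that $v\ge\gamma m/2$ in $B:=B_{\delta r}(x_1)\subset B_{r/2}(x_0)$. With $h:=\delta\min\{m,r\}$ and $t:=h/(12(\bar\rho+h))$, the function
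$$
\chi(x,z):=t\Big(1-\frac{|x-x_1|}{\delta r}\Big)_+\Big(1-\frac{z+H}h\Big)_+
$$
belongs to $X(u)$. Since $\tilde u\le u$, the sum $\phi_{\tilde u}+\chi$ is admissible for $K(u)$. As $\phi_{\tilde u}$ vanishes over $B$,
$$
K(u)\le J[\phi_{\tilde u}+\chi]\le K(\tilde u)+|B|\Big(\frac{2t^2}h-\frac t{3\bar\rho}\Big)\le K(\tilde u)-\frac{|B|}{72}\,b(h)\,.
$$
Together with \eqref{cost} this gives $\lambda r^4b(\min\{m,r\})\le cm^2$, which contradicts \eqref{nd} if $c_1$ is small.
\end{proof}

The limit of the energy is $E_m-\Lambda M$, a biharmonic Alt-Caffarelli functional with an obstacle. Related functionals and a local singular perturbation of them are studied in \cite{GM24,DKV19}.

\begin{theorem}\label{T3}
Let $\ve_j\to0$ and $V_j^2/(2\ve_j)\to\Lambda\in(0,\infty]$, and let $u_j$ be a minimizer for $\sigma=\sigma_0/\ve_j$ and $V=V_j$.
\begin{itemize}
\item[{\bf (a)}] If $\Lambda<\infty$, then a subsequence of $(u_j)$ converges in $H^2(D)$ to a minimizer $u$ of $E_m-\Lambda M$ on $\cS$. Along it, a.e. point of $\cC(u)$ has a neighborhood contained in $\cC(u_j)$ for all large $j$, and $\mathbf 1_{\cC(u_j)}\to\mathbf 1_{\cC(u)}$ in $L_1(D)$.
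\item[{\bf (b)}] If $\Lambda=\infty$ and $\ve_jV_j^2\to0$, for instance if the voltage is fixed, then every compact subset of $D$ is contained in $\cC(u_j)$ for all large $j$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\lambda_j=V_j^2/2=\ve_j\Lambda_j$. Minimality and \eqref{KM} give, for $w\in\cS$,
\begin{equation}\label{comp}
E_m(u_j)\le E_m(w)+\Lambda_j\big(M_{\ve_j}(u_j)-M(w)\big)+c\lambda_j(1+\|u_j\|)\,.
\end{equation}
For fixed $t>0$ and large $j$, the function $b$ of Lemma~\ref{L5} satisfies
\begin{equation}\label{bj}
\lambda_jb(t)\ge\tfrac12\Lambda_j\min\sigma_0\,.
\end{equation}

{\bf (a)} By \eqref{comp}, a subsequence converges weakly to some $u\in\cS$, and by \eqref{usc},
$$
E_m(u)\le\limsup_{j\to\infty}E_m(u_j)\le E_m(w)+\Lambda\big(M(u)-M(w)\big)\,,\qquad w\in\cS\,.
$$
Thus $u$ minimizes $E_m-\Lambda M$, and the choice $w=u$ gives strong convergence.

The functions $v$, $\nabla v$, and $\nabla^2v$ vanish a.e. on $\cC(u)$. Hence a.e. $x_0\in\cC(u)$ is a density point of $\cC(u)$ at which the averages of $|\nabla^2v|^2$ tend to zero. At such a point the Poincar\'e and Sobolev inequalities give $\sup_{B_{2r}(x_0)}v=o(r^2)$ as $r\to0$. Given $\delta\in(0,1)$, we may therefore fix $r\in(0,1)$ such that $v_j\le m:=\delta r^2$ in $B_{2r}(x_0)\subset D$ for large $j$. If $\delta^2<\frac12c_1\Lambda\min\sigma_0$, then \eqref{bj} and Lemma~\ref{L5} show that $B_r(x_0)\subset\cC(u_j)$ for large $j$. On the other hand, a point outside $\cC(u)$ lies outside $\cC(u_j)$ for large $j$. So the indicator functions converge a.e. and in $L_1(D)$.

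{\bf (b)} Since $M(w)$ can be taken arbitrarily close to $\|\sigma_0\|_1$ and $\lambda_j+\lambda_j^2=o(\Lambda_j)$, we infer from \eqref{comp} that $\|u_j\|^2=o(\Lambda_j)$. For fixed $r>0$, the number $m_j:=r+\|v_j\|_\infty$ thus satisfies $m_j^2=o(\Lambda_j)$. By \eqref{bj}, once $j$ is large, Lemma~\ref{L5} applies to all balls $B_r(x_0)\subset D$.
\end{proof}

\begin{remark}
By Theorems~\ref{T2} and~\ref{T3}, every cluster point as $\ve\to0$ of touching minimizers at $V_*(\ve)$ is optimal in \eqref{Lstar}. For small $\ve$, their coincidence sets therefore have non-empty interior and measure bounded away from zero.

Let $D=(-L,L)$, $\tau=0$, and $\sigma_0=1$. If $-L+\ell_-$ and $L-\ell_+$ are the extreme points of $\cC(u)$, then $E_m(u)\ge6\beta H^2(\ell_-^{-3}+\ell_+^{-3})$ and $M(u)\le2L-\ell_--\ell_+$, with equality when $u$ is flat between these points and cubic outside. The quotient is minimal exactly for $\ell_\pm=3L/4$. Thus $\Lambda_*=512\beta H^2/(9L^4)$, which is \eqref{explicit}.
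\end{remark}

\section{Lift-Off}\label{S4}

We now show that Theorem~\ref{T2}~(a) fails for general coatings. A narrow spot of high permittivity acts like a drop of glue. To stick to it, the beam has to be horizontal there, while the remaining load favors a lowest point somewhere else. The cost of this misfit can grow faster with the voltage than the gain from sticking.

\begin{theorem}\label{T4}
Let $D=(-1,1)$, $\beta=1$, $\tau=0$, and $N\ge1$. There are $H>0$, a positive $\sigma\in C^\infty(\bar D)$, and voltages
$$
0<V_1<V_1'<V_2<V_2'<\dots<V_N<V_N'
$$
such that, for $1\le k\le N$, every minimizer touches at $V=V_k$ and every minimizer is contact-free at $V=V_k'$.
\end{theorem}

\begin{proof}
We write $u=-Hw$ with $w\in\mathcal W:=\{w\in H_0^2(D)\,:\,w\le1\}$. Let $w_0$ be the multiple of $(1-x^2)^2(10+x)$ with maximum one. Then $f:=w_0''''>0$ on $\bar D$. Since $(\log w_0)''<0$ and $w_0'(0)>0$, the maximum is attained at a single point $x_0\in(0,1)$, with $w_0''(x_0)<0$ and $w_0'>0$ on $(-1,x_0)$. We first study
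$$
F_\Lambda(w):=\frac12\|w-\Lambda w_0\|^2-\Lambda\sum_{i\,:\,w(x_i)=1}\gamma_i\,,\qquad w\in\mathcal W\,,\quad\Lambda\in(0,1)\,,
$$
for suitable points $0<x_1<\dots<x_N<x_0$ and weights $\gamma_i>0$.

{\it (i) The cost of sticking.} The minimum of $\|w\|^2$ among $w\in H_0^2(D)$ with $w(y)=p$ and $w'(y)=q$ is attained by a piecewise cubic. With $y_\pm:=1\pm y$ it equals
$$
Q_y(p,q)=12\big(y_-^{-3}+y_+^{-3}\big)p^2+12\big(y_-^{-2}-y_+^{-2}\big)pq+4\big(y_-^{-1}+y_+^{-1}\big)q^2\ge p^2\,.
$$
If $w\in\mathcal W$ and $w(y)=1$, then $w'(y)=0$, so that
\begin{equation}\label{cy}
\frac{\|w-\Lambda w_0\|^2}{2\Lambda}\ge c_y(\Lambda):=\frac{Q_y\big(1-\Lambda w_0(y),-\Lambda w_0'(y)\big)}{2\Lambda}\ge\frac{(1-\Lambda)^2}2\,.
\end{equation}
For $(y,\Lambda)$ close to $(x_0,1)$, the first inequality is an equality for some such $w$. Indeed, the sum of $\Lambda w_0$ and the optimal piecewise cubic is then close to $w_0$ in $W^{2,\infty}(D)$. It is thus concave near $x_0$, with maximum one at $y$, and smaller than one elsewhere.

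Expanding $Q_y$ shows that $c_y$ is strictly increasing to the right of
$$
\Lambda(y):=\Big(\frac{Q_y(1,0)}{Q_y(w_0(y),w_0'(y))}\Big)^{1/2}\,.
$$
For $y=x_0-h$ we have $w_0(y)=1+O(h^2)$ and $w_0'(y)=|w_0''(x_0)|h+O(h^2)$, and the coefficient of $pq$ in $Q_{x_0}$ is positive. Hence $\Lambda(y)<1$ for small $h>0$. Moreover, $\Lambda(y)\to1$ and $c_y(1)\to0$ as $h\to0$.

Call $\Lambda$ {\it exceptional} for $y\in(0,x_0)$ if, for some $P\in\R$, the function $\Lambda w_0+PG(\cdot,y)$ has value one and slope zero at $y$. There is at most one such $\Lambda$. Otherwise this linear system for $(\Lambda,P)$ would have rank one, with range spanned by $(1,0)$, contradicting $w_0'(y)\ne0$.

{\it (ii) Choice of the spots.} Put $\Lambda_0':=0$. For $i=1,\dots,N$ we successively choose $x_i<x_0$, ever closer to $x_0$, and then numbers
$$
\Lambda_{i-1}'<\Lambda(x_i)<\Lambda_i<\Lambda_i'<1\,,\qquad c_{x_i}(\Lambda_i)<\gamma_i<c_{x_i}(\Lambda_i')\,,
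$$
with $\Lambda_i$ not exceptional for $x_i$. Since $\gamma_i<c_{x_i}(1)$ is as small as we wish when $x_i$ is close to $x_0$, we can arrange that, for all $i$,
\begin{equation}\label{gam}
\sum_{l\ge i}\gamma_l<c_{x_i}(\Lambda_i')\,,\qquad\sum_{l\ge i}\gamma_l<\frac{(1-\Lambda_{i-1}')^2}2\,.
\end{equation}
If $w\in\mathcal W$ and $i$ is the smallest index with $w(x_i)=1$, then $F_\Lambda(w)\ge\Lambda(c_{x_i}(\Lambda)-\sum_{l\ge i}\gamma_l)$. By \eqref{cy} and \eqref{gam}, this is positive unless $\Lambda_{i-1}'<\Lambda<\Lambda_i'$. Consequently,
\begin{equation}\label{off}
\text{the only minimizer of $F_{\Lambda_k'}$ is $\Lambda_k'w_0$, whose maximum is less than one}\,.
\end{equation}
We claim next that
\begin{equation}\label{on}
\text{no minimizer $w$ of $F_{\Lambda_k}$ satisfies $w''''\ge0$ in $\mathcal D'(D)$}\,.
\end{equation}
Since $\gamma_k>c_{x_k}(\Lambda_k)$, the minimum is negative, and so $w(x_k)=1$ by the above. Assume that $w''$ is convex. If $w=1$ at two points, then $w''\le0$ and $w'=0$ at both, so that $w''=0$ between them. Convexity then gives $w''\ge0$ in $D$, which is absurd. Hence $w<1$ in $D\setminus\{x_k\}$, and $w''''=\Lambda_kf$ there by minimality. As $w''$ is continuous, $w=\Lambda_kw_0+PG(\cdot,x_k)$ for some $P$. Thus $\Lambda_k$ is exceptional for $x_k$, a contradiction.

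{\it (iii) The device.} Let $\varrho\ge0$ be a smooth function supported in $[-1,1]$ with integral one. For large $j\in\mathbb N$, consider the device with
$$
s_j(x):=\frac{\sqrt{f(x)}}j+j\sum_{i=1}^N\gamma_i\varrho\big(j^3(x-x_i)\big)\,,\quad H=H_j\,,\quad\sigma=\frac{s_j}{H_j}\,,\quad\lambda=\Lambda j^2H_j^3\,,
$$
and put
$$
T_j(w):=j^2\int_D\Big(\frac{s_j}{1+s_j(1-w)}-\frac{\sqrt f}j\Big)\rd x\le\sum_{i=1}^N\gamma_i\,.
$$
By \eqref{two}, up to an additive constant, $H_j^{-2}E(-H_jw)$ differs from $\frac12\|w\|^2-\Lambda T_j(w)$ by at most
$$
j^2H_j^2\Big(3\sqrt2\,\|w\|+\int_D\frac{|s_j'|^2}{s_j^3}\,\rd x\Big)\,.
$$
We fix $H_j$ so small that this is at most $(1+\|w\|)/j$ for all $w$.

Let $w_j\to w$ uniformly in $\mathcal W$. Outside the intervals $I_{i,j}:=\{|x-x_i|\le j^{-3}\}$, the integrand of $T_j(w_j)$, including the factor $j^2$, equals $-f(1-w_j)/(1+s_j(1-w_j))$. The contribution of $I_{i,j}$ is at most $\gamma_i$, and it is $O(1/j)$ if $w(x_i)<1$. Thus
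$$
\limsup_{j\to\infty}T_j(w_j)\le T(w):=-\int_Df(1-w)\,\rd x+\sum_{i\,:\,w(x_i)=1}\gamma_i\,.
$$
Moreover, $T_j(w)\to T(w)$ for fixed $w\in\mathcal W$. Indeed, if $w(x_i)=1$, then $1-w=O(j^{-9/2})$ on $I_{i,j}$ because $w\in C^{1,1/2}(\bar D)$, while $s_j=O(j)$. Finally, $\frac12\|w\|^2-\Lambda T(w)$ equals $F_\Lambda(w)$ up to a constant. It follows that, for fixed $\Lambda$ and any minimizers $u_j=-H_jw_j$ of $E$, the sequence $(w_j)$ is bounded in $H_0^2(D)$ and its weak cluster points minimize $F_\Lambda$.

For $\Lambda=\Lambda_k'$ and large $j$, all minimizers are therefore contact-free by \eqref{off}. For $\Lambda=\Lambda_k$ and large $j$, all minimizers touch: otherwise $w_j''''\ge0$ along a subsequence by Lemma~\ref{L2}, and a cluster point would violate \eqref{on}. It remains to fix one $j$ which is large enough for these $2N$ values of $\Lambda$.
\end{proof}

\section{Zipping at Large Voltage}\label{S5}

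In this section $D=(-L,L)$, and $\sigma$ is arbitrary but fixed; constants may depend on it. By \cite[Theorem~2.2]{LNW2}, every $u\in\cS$ satisfies $\phi_u\in H^2(\Omega(u))$ and $g(u)\in L_2(D)$, where now $g(u):=\sigma^2$ on $\cC(u)$. As in \cite{LNW2}, a {\it stationary state} is a solution $u\in\cS$ to
\begin{equation}\label{VI}
a(u,w-u)+\lambda\int_Dg(u)(w-u)\,\rd x\ge0\,,\qquad w\in\cS\,.
\end{equation}
Minimizers are stationary states \cite[Theorem~2.4]{LNW2}. By \eqref{VI}, $Au+\lambda g(u)$ is a non-negative measure supported in $\cC(u)$, so that $u\in C^2(\bar D)$.

\begin{theorem}\label{T5}
{\bf (a)} The coincidence set of a stationary state is either empty or an interval $[-L+\ell_-,L-\ell_+]$, possibly reduced to a point.

{\bf (b)} There is exactly one pair $(k,W)=(k_*,W_*)$ with $k>0$ and $W\in C^4([0,1])$ non-decreasing such that
\begin{equation}\label{ODE}
W''''=k\frac{W^2}{y^2}\ \text{ in }\ (0,1)\,,\quad W(1)=1\,,\quad W(0)=W'(0)=W'(1)=W''(1)=0\,.
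\end{equation}

{\bf (c)} As $V\to\infty$, uniformly among all stationary states $u$,
$$
V\ell_\pm\longrightarrow\Big(H+\frac1{\sigma(\pm L)}\Big)\sqrt{\frac{2\beta k_*}H}\,,
$$
and the functions $y\mapsto-u(\pm(L-\ell_\pm y))/H$ converge to $W_*$ in $C^2([0,1])$.
\end{theorem}

\begin{proof}
{\it (i) No gaps.} Let $I$ be a component of $D\setminus\cC(u)$ with both end points in $\cC(u)$. Then $v\mathbf 1_I\in H_0^2(D)$, and \eqref{VI} with $w=u-v\mathbf 1_I$ gives $\|v\mathbf 1_I\|^2\le0$. This contradiction proves~(a).

{\it (ii) The free part of the beam.} For large $V$ every stationary state touches by Theorem~\ref{T1}. It suffices to consider the left end, which we move to $x=0$. Write $\ell:=\ell_-$, $g:=g(u)$, and $\phi:=\phi_u$. Then $\phi(0,z)=-\kappa z$ for $z\in(-H,0)$, where $\kappa$ is the value of $1/(H+\rho)$ at this end. The function $W(y):=-u(\ell y)/H$ solves
$$
W''''-\tau_\ell W''=f:=\frac{\lambda\ell^2}{\beta H}\,\Gamma\quad\text{in }\ (0,1)\,,\qquad\tau_\ell:=\frac{\tau\ell^2}\beta\,,\quad\Gamma(y):=\ell^2g(\ell y)\,,
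$$
with $W(0)=W'(0)=W'(1)=0$, $W(1)=1$, and $W''(1)\le0$. As $f\ge0$, the maximum principle shows that $W''(y_0)\le0$ implies $W''\le0$ on $[y_0,1]$. So $W'$ first increases and then decreases, whence $W'\ge0$ and $0\le W\le1$. Multiplication by $p(y):=y^2(1-y)$ gives
\begin{equation}\label{mom}
\int_0^1fp\,\rd y=6+W''(1)-\tau_\ell\Big(1+\int_0^1Wp''\,\rd y\Big)\le c\,.
\end{equation}
Hence $W$ is bounded in $W^{3,\infty}_{loc}(0,1)$, uniformly in $V$. The convex function $W''-\tau_\ell W$, being bounded on $[1/4,3/4]$, is bounded from below on $[0,1]$. Therefore,
\begin{equation}\label{slope}
0\le W'(y)\le c(1-y)\,,\qquad y\in[0,1]\,.
\end{equation}
If $\ell\ge\ell_0>0$, then \eqref{slope} and Lemma~\ref{L3} on $(\ell_0/4,3\ell_0/4)$ give $\int_0^1fp\,\rd y\ge c(\ell_0)\lambda$. Thus \eqref{mom} forces $\ell_-\to0$ as $V\to\infty$, and likewise $\ell_+\to0$. In particular, $\cC(u)$ has positive length and $W''(1)=0$ for large $V$.

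{\it (iii) The total force.} Apply Gau\ss' theorem in the Lipschitz domain $\Omega(u)\cap\{x<x_1\}$, $x_1<\ell$, to the divergence-free fields $\nabla\phi$ and $2\partial_z\phi\nabla\phi-|\nabla\phi|^2e_z$. The terms on $\{x=x_1\}$ vanish along a sequence $x_1\to\ell$. Indeed,
$$
\frac1{v(x)}\int_{-H}^{u(x)}|\nabla\phi|^2\,\rd z\le2g(x)+2H\int_{-H}^{u(x)}|\partial_z\nabla\phi|^2\,\rd z
$$
is integrable over $(0,\ell)$, whereas $1/v$ is not. With $q:=-\int_{-H}^0\partial_x\phi(0,z)\,\rd z$ and $-\partial_z\phi=\sigma(1-\phi)\in[0,\sigma]$ on $\Sigma(u)$, we obtain
$$
q\le\int_0^\ell\sqrt g\sqrt{1+|u'|^2}\,\rd x\,,\qquad\int_0^\ell g\,\rd x\le\int_0^\ell\sigma^2\,\rd x+2\kappa q\,.
$$
Since $|u'|\le c/\ell$ by \eqref{slope}, the Cauchy-Schwarz inequality yields $\int_0^\ell g\,\rd x\le c/\ell$; that is,
\begin{equation}\label{L1b}
\|\Gamma\|_{L_1(0,1)}\le c\,.
\end{equation}

{\it (iv) The limit.} Consider stationary states with $V_j\to\infty$. Along a subsequence, $W_j\to W$ in $C([0,1])\cap C^2_{loc}(0,1)$, where $W$ satisfies \eqref{slope} and $W''$ is convex. We have $W'>0$ in $(0,1)$. Otherwise the shape of $W_j'$ would force $W'$ to vanish on an interval. Then $W''\ge0$ by convexity and $W'\equiv0$ by \eqref{slope}, which contradicts $W(1)-W(0)=1$.

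Let $y_j\to y\in(0,1)$ and
$$
\Phi_j(s,t):=\phi_{u_j}\big(\ell_js,-HW_j(y_j)+\ell_jt\big)\in[0,1]\,.
$$
For bounded $t$ and large $j$, this function is harmonic in $\{0<s<b_j(t)\}$, where $W_j(b_j(t))=W_j(y_j)-\ell_jt/H$. It vanishes for $s=b_j(t)$ and equals $\kappa(HW_j(y_j)-\ell_jt)$ for $s=0$. As $W'(y)>0$, we have $b_j\to y$ in $C^2_{loc}(\R)$. By boundary Schauder estimates, $\Phi_j$ converges locally in $C^1$, up to the boundary, to the unique bounded harmonic function in $(0,y)\times\R$ with the limiting boundary values, namely $\kappa HW(y)(1-s/y)$. Since $\Gamma_j(y_j)=|\nabla\Phi_j(y_j,0)|^2$, this proves
$$
\Gamma_j\longrightarrow\kappa^2H^2\,\frac{W^2}{y^2}\quad\text{locally uniformly in }\ (0,1)\,.
$$
By \eqref{L1b} and $p(0)=p(1)=0$, we may pass to the limit in $\int_0^1\Gamma_jp\,\rd y$. As $\int_0^1f_jp\,\rd y\to6$ by \eqref{mom}, we conclude that
\begin{equation}\label{klim}
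\frac{\lambda_j\ell_j^2\kappa^2H}\beta\longrightarrow k:=6\Big(\int_0^1(1-y)W^2\,\rd y\Big)^{-1}\in(0,\infty)\,.
\end{equation}
Now $(f_j)$ is bounded in $L_1(0,1)$, so that $W_j\to W$ in $C^2([0,1])$ and $(k,W)$ solves \eqref{ODE}. This gives existence in~(b), and~(c) follows from \eqref{klim} once uniqueness is known.

{\it (v) Uniqueness of the profile.} Let $(k,W)$ be as in~(b). Then $W''(0)>0$, since otherwise the convex function $W''$ would be non-positive and $W$ would be constant. Also $W'''(1)\ge0$, since $W'\ge0$. Continue $W$ to the right as a maximal solution of the differential equation; then $W'>0$ beyond $y=1$. Define $\alpha>0$ by $k\alpha^4W''(0)=1$. The function $Y(s):=k\alpha^2W(\alpha s)$ satisfies
$$
Y''''=Y^2/s^2\,,\qquad Y(0)=Y'(0)=0\,,\qquad Y''(0)=1\,,\qquad Y'\ge0\,,
$$
and $1/\alpha$ is the last zero of $Y'$. So $Y$ determines $\alpha$, $k=Y(1/\alpha)/\alpha^2$, and $W$.

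The difference of two such functions solves $(Y_1-Y_2)''''=\mu\,(Y_1-Y_2)$, where $\mu:=(Y_1+Y_2)/s^2$ is non-negative and continuous up to $s=0$. If $Y_1'''(0)>Y_2'''(0)$, then $Y_1'>Y_2'$ for $s>0$ as long as both exist. In particular $0\le Y_2\le Y_1$, so that $Y_2$ exists as long as $Y_1$ does, and $Y_2'(1/\alpha_1)<0$. This is impossible. By symmetry $Y_1'''(0)=Y_2'''(0)$, and $Y_1=Y_2$.
\end{proof}

\begin{remark}
In the model with vanishing aspect ratio, the force $\lambda/(\rho+v)^2$ is comparable to $V^2$, and \eqref{mom} gives a free length of order $V^{-1/2}$. The faster rate $V^{-1}$ comes from the field between the beam and the lateral boundary, which that model neglects. It is tied to the boundary values \eqref{psi2} and to the use of linear bending theory at large slopes.
\end{remark}

\section{Generic Uniqueness}\label{S6}

We return to $n\in\{1,2\}$. The last result combines the classical link between uniqueness and differentiability of the minimal value with an argument familiar from inverse obstacle problems.

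\begin{theorem}\label{T6}
Fix $D$, $H$, $\beta$, $\tau$, and $V$. The minimizer is unique for all $\sigma$ in a dense $G_\delta$-subset of $\mathcal P:=\{\sigma\in C^2(\bar D)\,:\,\sigma_{min}>0\}$.
\end{theorem}

\begin{proof}
{\it (i) The potential on the coating determines the deflection.} Let $u_1,u_2\in\cS$ be such that $\phi_i:=\phi_{u_i}$ have the same trace on $D\times\{-H\}$. By \eqref{weak}, the harmonic function $\phi_1-\phi_2$ has zero Cauchy data on the flat bottom of each component of $\Omega(u_1)\cap\Omega(u_2)$, so it vanishes in that set. Hence $\chi:=(\phi_1-\phi_2)_+$ equals $\phi_1$ in $\Omega(u_1)\setminus\Omega(u_2)$ and vanishes elsewhere. It belongs to $X(u_1)$ and has zero trace on $D\times\{-H\}$. By \eqref{weak},
$$
\int_Z|\nabla\chi|^2\,\rd(x,z)=\int_Z\nabla\phi_1\cdot\nabla\chi\,\rd(x,z)=0\,.
$$
Since $\phi_1>0$ in $\Omega(u_1)$, this implies $u_1\le u_2$, and $u_1=u_2$ by symmetry.

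{\it (ii) Generically, all minimizers have the same trace.} We display the dependence on $\sigma$. For $\varsigma\in C_c^\infty(D)$, let
$$
I_\varsigma(\sigma,u):=\int_D\varsigma\,|1-\phi_{u,\sigma}(\cdot,-H)|^2\,\rd x\,,
$$
which is continuous under the convergence in Lemma~\ref{L1}~(b). Replacing $\sigma$ by $\sigma+t\varsigma$ does not change the admissible set for $J$, so that
$$
tI_\varsigma(\sigma+t\varsigma,u)\le K_{\sigma+t\varsigma}(u)-K_\sigma(u)\le tI_\varsigma(\sigma,u)
$$
for small $|t|$. Thus $t\mapsto K_{\sigma+t\varsigma}(u)$ has derivative $I_\varsigma(\sigma+t\varsigma,u)$, which is bounded by $\|\varsigma\|_1$. The function $e(t):=\min_{\cS}E_{\sigma+t\varsigma}$ is therefore Lipschitz continuous near zero. Wherever it is differentiable, $e'(t)=-\lambda I_\varsigma(\sigma+t\varsigma,u)$ for every minimizer $u$ of $E_{\sigma+t\varsigma}$.

For $k\in\mathbb N$, consider the set of $\sigma\in\mathcal P$ having two minimizers whose values of $I_\varsigma$ differ by at least $1/k$. It is closed in $\mathcal P$ by Lemma~\ref{L1}, and it has empty interior since $e$ is differentiable a.e. Let $k$ range over $\mathbb N$ and $\varsigma$ over a countable subset of $C_c^\infty(D)$ which is dense in $L_2(D)$. By Baire's theorem, the complement of the union of these sets is a dense $G_\delta$-subset of $\mathcal P$. For $\sigma$ in it, all minimizers have the same trace $\phi_u(\cdot,-H)$ and thus coincide by~(i).
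\end{proof}

\end{document}
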